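\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumptions}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{introrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
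\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bch}{\boldsymbol{\chi}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Drig}{D_{\rm rig}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}

\begin{document}

\title{Exceptional specializations of big Heegner classes in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exceptional zero formula for big Heegner classes in finite slope families, in every even weight and over every totally real field. At a non-critical point with $r$ exceptional primes split in the CM field, the class vanishes to order at least $r$, and its term of degree $r$ is the product of $r$ explicit $\sL$-invariants and a classical Heegner class. The identity holds in global Galois cohomology. In the weight variables alone the order of vanishing is at least $2r$.
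\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $p$ be any prime, let $N$ be prime to $p$, and let $f\in S_k(\Gamma_0(Np))$ be a newform of even weight $k\geq2$ with
\[
a_p(f)=p^{k/2-1}.
\]
Let $K$ be an imaginary quadratic field which has a cyclic ideal of norm $N$ and in which $p=\pp\overline\pp$ splits. The Heegner cycle of conductor one gives a class $\kappa_f\in H^1(K,V_f)$, where $V_f$ is the self-dual Galois representation of $f$.

The form $f$ lies in a Coleman family, which is a Hida family only when $k=2$. The Heegner classes of the members of this family and of their anticyclotomic twists are interpolated by a \emph{big Heegner class} $\bz(w,s)$. Here the weight is $k+2w$, and the anticyclotomic character is $\exp(s\log_p)$ on the units at $\pp$. The Euler factor in the interpolation vanishes at the origin, so one has to look for $\kappa_f$ among the derivatives of $\bz$.

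Write $\pp^h=(a)$ and $\beta=a/\overline a\in K_\pp=\Q_p$, and put
\[
\sL_\pp(f,K)=\sL_p(f)-\frac{\log_p\beta}{h},
\]
where $\sL_p(f)$ is the Fontaine--Mazur invariant and $\log_pp=0$. For $k=2$ and $p\geq5$, under hypotheses on the residual representation and the class number, Castella \cite{Cas} proved that the anticyclotomic derivative of Howard's big Heegner point, localized at $\pp$, is $\sL_\pp(f,K)\loc_\pp\kappa_f$. He asked for an extension to higher weights. The following theorem provides one.

\begin{thmA}
For every even $k\geq2$ we have $\bz(0,0)=0$, and in $H^1(K,V_f)$
\[
\frac{\partial\bz}{\partial s}(0,0)=\sL_\pp(f,K)\cdot\kappa_f,\qquad\qquad\frac{\partial\bz}{\partial w}(0,0)=0.
\]
For a given $f$, the number $\sL_\pp(f,K)$ vanishes for at most one field $K$. If $\sL_\pp(f,K)\loc_\pp\kappa_f\neq0$, then $\bz(w,0)$ has a zero of order exactly two at $w=0$.
\end{thmA}

Theorem A is a special case of a formula for zeros of any order. Let $K/F$ be a CM extension of a totally real field, let $\pi$ be a cuspidal representation with trivial central character in the cohomology of a Shimura curve with CM points by $K$, and let $\chi$ be a ring class character. We deform $(\pi,\chi)$ at a set $\Sigma$ of primes above $p$ where $\pi$ has a regular non-critical refinement. There is then a weight variable $w_\sigma$ and an anticyclotomic variable $s_\sigma$ for each $\sigma$ in $J=\bigsqcup_{v\in\Sigma}J_v$, where $J_v$ is the set of $p$-adic embeddings of $F_v$.

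Let $S\subset\Sigma$ be a set of $r\geq1$ exceptional primes $v=\pp_v\overline\pp_v$ split in $K$; see Assumptions~\ref{ass}. For $v\in S$ write $\pp_v^h=(a)$ and $\beta_v=a/\overline a$. Extend each $\sigma\in J$ to $K$, through $\pp_v$ if $\sigma\in J_v$ with $v\in S$, and define the linear form
\begin{equation}\label{eq:Lv}
\sL_v=\sum_{\sigma\in J_v}\sL_\sigma(\pi)\,s_\sigma-\frac1h\sum_{\sigma\in J}\log_p\sigma(\beta_v)\,s_\sigma,
\end{equation}
where the $\sL_\sigma(\pi)$ are the Fontaine--Mazur invariants. Let $\fm$ be the ideal generated by all the variables, and let $\kappa$ be the classical Heegner class \eqref{eq:kappa} of $(\pi,\chi)$.

\begin{thmB}
Under Assumptions~\ref{ass}, the big Heegner class satisfies
\[
\bz\equiv\Bigl(\prod_{v\in S}\sL_v\Bigr)\cdot\kappa\pmod{\fm^{r+1}}
\]
in the Galois cohomology of $K$. Its restriction to $s=0$ vanishes to order at least $2r$. If $\#\Sigma\geq2$, then every $\sL_v$ is nonzero.
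\end{thmB}

When the $\sL_v$ are nonzero, Theorem~\ref{thm:local} also gives the components of the leading term along the Tate periods and, for $r=1$, the singular part of the second derivative in the weight.

\begin{introrem}
The closest earlier results are in weight two and keep the form fixed. In that setting the formula belongs to the conjectures of Bertolini--Darmon \cite{BD}. Molina \cite{Mol} proved it for one prime of a totally real field, with an automorphic $\sL$-invariant. Over $\Q$ his result gives the first formula of Theorem A for elliptic curves; see \cite{Dis1,Cas2}. Hern\'andez--Molina \cite{HM} treat higher anticyclotomic derivatives for elliptic curves. For the analogous problem with central values in place of Heegner classes, see \cite{BG,Xie}. What is added here is the case of arbitrary weight, where the families are not ordinary, and the behaviour in the weight variables.
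\end{introrem}

\begin{introrem}
We assume nothing about $p$, the class number, the residual representation or the Selmer rank. At $v\in S$, non-criticality says that the invariants $\sL_\sigma(\pi)$ are defined. It is automatic if $F_v=\Q_p$ or if the weights at $v$ are $2$ (Lemma~\ref{lem:nc}).
\end{introrem}

\begin{introrem}
Big Heegner classes were constructed in \cite{How,Dis2} for ordinary families and in \cite{JLZ,BL} for Coleman families over $\Q$. These do not cover our setting, so we construct $\bz$ in \S\ref{ss:big}, using overconvergent \'etale cohomology as in \cite{JLZ}. Our statements refer to that class. The comparison with \cite{Cas} is made in \S\ref{ss:Q}.
\end{introrem}

The proof uses no $p$-adic $L$-function. We write $\bz$ as a toric period of one vector in a family of locally analytic principal series. At $v\in S$ the torus has two fixed points on $\mathbf P^1(F_v)$. On each of the two loci $s_\sigma=\pm w_\sigma$ ($\sigma\in J_v$), our vector extends analytically across one of these points, and $\bz$ factors as an Euler factor times an improved class. The two improved classes agree where the loci meet, because the Steinberg representation has no spherical vector. A lemma on monomial ideals then gives Theorem B.

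Improved objects go back to Greenberg--Stevens \cite{GS} and are used in several variables in \cite{BDJ}. The description of $p$-adic interpolation by torus orbits in a principal series is taken from \cite{Spi,Mol}, and the use of principal series in families from \cite{GR}.

\section{Preliminaries}

Throughout, $L$ is a sufficiently large finite extension of $\Q_p$, and $\mathbb A$ denotes the finite ad\`eles of $F$. For $v\mid p$, let $\cO_v$ be the ring of integers of $F_v$, let $\varpi_v$ be a uniformizer, and let $J_v=\Hom_{\Q_p}(F_v,L)$. For a family of integers $n=(n_\sigma)$ and $x\in F_v$ we write $x^n=\prod_{\sigma\in J_v}\sigma(x)^{n_\sigma}$. A \emph{coefficient ring} is a ring $A=A^\circ[1/p]$, where $A^\circ$ is a flat complete Noetherian local $\cO_L$-algebra with finite residue field.

\subsection{Shimura curves}

Let $B/F$ be a quaternion algebra containing $K$ and split at exactly one real place. Put $G=B^\times/F^\times$ and $T=K^\times/F^\times$. For a compact open $\cU\subset G(\mathbb A)$, always with neat prime-to-$p$ part, let $Y_\cU/F$ be the Shimura curve and $\Yb_\cU$ its base change to $\overline F$. The group $G(\mathbb A)$ acts on the right on $Y_\infty=\varprojlim Y_\cU$. A profinite module $\mathcal M$ on which $\cU$ acts through its component at $p$ defines a sheaf on $Y_\cU$. We use continuous \'etale cohomology, and treat rational coefficients by choosing a lattice and inverting $p$.

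Fix integers $m_\sigma\geq0$ for $\sigma:F\to L$, and put
\[
W=\bigotimes_\sigma\bigl({\rm Sym}^{2m_\sigma}\otimes{\det}^{-m_\sigma}\bigr)=\bigotimes_{v\mid p}W_v.
\]
Let $\pi$ be the representation of $G(\mathbb A)$ over $L$ attached to a Hilbert newform of weight $(2m_\sigma+2)$ and trivial central character. By \cite{Car}, the $\pi$-part of $\varinjlim H^1(\Yb_\cU,W^\vee)$ is $V^\vee\otimes\pi$. Here $V$ is an absolutely irreducible two-dimensional representation of $G_F$ whose determinant is the cyclotomic character $\ve$. At a good prime $\fl\nmid p$, the trace of arithmetic Frobenius on $V$ is the eigenvalue $a_\fl$ of the Hecke operator ${\rm T}_\fl$.

Put $\Delta={\rm T}_\fl^2-({\rm N}\fl+1)^2$ for one good prime $\fl$. Its eigenvalue on $\pi$ is nonzero, since $\pi_\fl$ is infinite-dimensional.

\begin{lem}\label{lem:eis}
The operator $\Delta$ kills $H^i(\Yb_\cU,\mathcal M)$ for $i=0,2$. Let $V'$ be a representation of $G_F$ over a coefficient ring. A $G_F$-invariant class in $H^1(\Yb_\cU,\mathcal M\otimes V')$ on which $\Delta$ acts by an invertible scalar has a unique lift to $H^1(Y_\cU,\mathcal M\otimes V')$ on which $\Delta$ acts by that scalar.
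\end{lem}

\begin{proof}
By strong approximation, $G(\mathbb A)$ acts on the geometric components of the tower through an abelian group of exponent two. So ${\rm T}_\fl$ acts on $H^0$ as ${\rm N}\fl+1$ times an involution. The case $i=2$ follows by duality for finite $\mathcal M$, and then by passing to the limit. By Hochschild--Serre, $\Delta$ kills the kernel and the cokernel of the map from $H^1(Y_\cU,\mathcal M\otimes V')$ to the invariant classes, which proves the last assertion.
\end{proof}

By uniqueness, the lift is compatible with Hecke operators, and with change of level and of coefficients.

\subsection{Principal series}

Let $v\mid p$ be split in $B$, and identify $G(F_v)={\rm PGL}_2(F_v)$. For a locally $\Q_p$-analytic character $\delta:F_v^\times\to A^\times$, let $I(\delta)$ be the space of locally $\Q_p$-analytic functions $f:F_v^2\smallsetminus0\to A$ with $f(tx,ty)=\delta(t)^2f(x,y)$. The action is
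\[
(gf)(x,y)=\delta(\det g)^{-1}f((x,y)g).
\]
We use the coordinate $x/y$ on $\mathbf P^1(F_v)$ and write $f(x)=f(x,1)$. The stabilizer of $\cO_v\subset\mathbf P^1(F_v)$ is an Iwahori subgroup ${\rm Iw}_v$. If $f$ is supported on $\cO_v$, then
\begin{equation}\label{eq:sub}
f=\delta(\varpi_v)^{-1}\sum_{a\bmod\varpi_v}g_a^{-1}f_a,\qquad g_a=\begin{pmatrix}\varpi_v&0\\a&1\end{pmatrix},\quad f_a(x)=f(\varpi_vx+a)1_{\cO_v}(x).
\end{equation}

For $\mu$ unramified, let $I^\infty(\mu)\subset I(\mu)$ be the locally constant functions. This representation is generated by $\phi_\mu=\mu(y)^21_{\cO_v}(x/y)$, on which $\sum_ag_a^{-1}$ acts by $\mu(\varpi_v)$. Realizing $W_v$ on homogeneous polynomials, we have $W_v\otimes I^\infty(\mu)\subset I(\mu x^m)$.

\subsection{Tate periods}\label{ss:tate}

Local reciprocity sends uniformizers to geometric Frobenius elements. Let $\cR(\psi)$ be the rank one $(\varphi,\Gamma)$-module over the Robba ring of $F_v$ attached to a character $\psi$ of $F_v^\times$. We use the following known facts.

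\begin{itemize}
\item[(F1)] $\Hom(\cR(\psi),\cR(\psi'))$ is a line if $\psi/\psi'=x^n$ with all $n_\sigma\geq0$, and is zero otherwise. For such $n$, the inclusions $\cR\subset\cR(x^{-n})$ and $\cR(\ve x^n)\subset\cR(\ve)$ induce isomorphisms on cohomology. See \cite{Nak} and \cite[\S6.2]{KPX}.
\item[(F2)] The cohomology of a $(\varphi,\Gamma)$-module over an affinoid is computed by a perfect complex in degrees $[0,2]$, compatibly with base change. For $\Drig$ of a Galois representation it is Galois cohomology \cite{KPX}.
\item[(F3)] Local--global compatibility holds at $v\mid p$ \cite{Sai,Ski}. In particular, if $\pi_v$ is a quotient of $I^\infty(\mu)$, there is a nonzero map $\cR(\ve\mu x^m)\to D_v:=\Drig(V|_{G_{F_v}})$. If $\mu^2=1$, then $\pi_v$ is a twist of the Steinberg representation and $D_v$ is semistable but not crystalline.
\end{itemize}

Let $\cG=T(F)\backslash T(\mathbb A)$, and let $\chi:\cG\to L^\times$ have finite order.

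\begin{ass}\label{ass}
We are given sets $\emptyset\neq S\subset\Sigma$ of primes above $p$ such that:
\begin{enumerate}
\item For $v\in\Sigma$, the algebra $B$ is split at $v$, and $\pi_v$ is a quotient of $I^\infty(\mu_v)$ with $\mu_v$ unramified and $\mu_v(\varpi_v)^2\neq{\rm N}v$.
\item For $v\in\Sigma$, the character $\delta_v=\mu_vx^m$ is non-critical, meaning that there is an exact sequence
\begin{equation}\label{eq:tri}
0\to\cR(\ve\delta_v)\to D_v\to\cR(\delta_v^{-1})\to0.
\end{equation}
\item Each $v\in S$ splits in $K$ as $\pp_v\overline\pp_v$, and $\mu_v^2=1$ and $\chi_v=\mu_v$.
\end{enumerate}
\end{ass}

In (3) we identify $T(F_v)$ with $F_v^\times$ by $t\mapsto t_{\pp_v}/t_{\overline\pp_v}$. We choose the splitting of $B_v$ so that $t\in F_v^\times$ maps to ${\rm diag}(t,1)$. Put $r=\#S$.

\begin{lem}\label{lem:nc}
If $\mu_v^2=1$ and $\sum_{\sigma\in J_v}m_\sigma<2m_{\sigma'}+1$ for all $\sigma'\in J_v$, then $\delta_v$ is non-critical.
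\end{lem}

\begin{proof}
The Hodge--Tate weights of $V$ at $\sigma$ are $m_\sigma+1$ and $-m_\sigma$. So the image of the map in (F3) has saturation $\cR(\ve\delta_v\prod_{\sigma\in C}\sigma^{-2m_\sigma-1})$ for some $C\subset J_v$. Since $D_v$ is \'etale, $\sum_{J_v}m_\sigma\geq\sum_C(2m_\sigma+1)$. Hence $C$ is empty.
\end{proof}

Let $v\in S$. Twist \eqref{eq:tri} by $\mu_v$, pull back along $\cR\subset\cR(x^{-m})$, and push out along $\cR(\ve x^m)\subset\cR(\ve)$. We get an extension of $\cR$ by $\cR(\ve)$, whose class is the \emph{Tate period}
\[
q_v\in H^1(F_v,L(1))=F_v^\times\widehat\otimes L.
\]
These operations preserve the $(\varphi,N)$-module and the Hodge lines. The extension is therefore not crystalline, so $\ord_v(q_v)\neq0$. We rescale the first map of \eqref{eq:tri} to make $\ord_v(q_v)=1$. The Fontaine--Mazur invariants are then $\sL_\sigma(\pi)=\log_p\sigma(q_v)$, normalized to agree with the usual ones for Tate curves (compare \cite{Ben}).

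\subsection{Heegner classes}\label{ss:heeg}

Let $K^{\rm rc}$ be the union of the ring class fields of $K$. The embedding $K\subset B$ defines a CM point $P\in Y_\infty(K^{\rm rc})$. By Shimura's reciprocity law we may identify $\cG$ with ${\rm Gal}(K^{\rm rc}/K)$ in such a way that $t(P)=Pt$. Fix a $\Q$-valued Haar measure on $\cG$. Since $\pi$ has a Steinberg component it has no CM, so $H^0(K^{\rm rc},V)=0$.

For a representation $V'$ of $G_F$ over a coefficient ring, put $\cH(V')=H^1(Y_\infty,V')$. For $c\in\cH(V')$ and $Q\in Y_\infty(K^{\rm rc})$, let $c(Q)\in H^1(K^{\rm rc},V')$ be the pull-back. Then
\begin{equation}\label{eq:rec}
(tc)(P)=c(Pt)=t\cdot c(P)\qquad(t\in T(\mathbb A)).
\end{equation}

A vector $\phi\in\pi^\cU$ gives an invariant class in $H^1(\Yb_\cU,W^\vee)\otimes V$, and hence a class $c_\phi\in H^1(Y_\cU,W^\vee\otimes V)$ by Lemma~\ref{lem:eis}. Pulling back to $Y_\infty$ gives a $G(\mathbb A)$-equivariant map $\Phi_\pi:W\otimes\pi\to\cH(V)$. Let $e=\otimes e_v$ span the line $W^T$, with $e_v=(xy)^m$ for $v\in S$. The \emph{Heegner class} of $\phi$ is
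\[
\kappa(\phi)=\int_\cG\chi(t)^{-1}\Phi_\pi(e\otimes\phi)(Pt)\,dt\ \in\ H^1(K^{\rm rc},V\otimes\chi^{-1})^\cG=H^1(K,V\otimes\chi^{-1}).
\]

This is the usual class. Indeed, the pull-back of $c_\phi$ to a point $Q$ of $Y_\cU$ is, up to sign, the extension of $V^\vee$ by the stalk $W_Q^\vee$ which occurs as a subquotient of $H^1_c(\Yb_\cU\smallsetminus Q,W^\vee)$. That extension is dual to the one defining the \'etale Abel--Jacobi map. For trivial $W$ we get Kummer images of Heegner points.

\section{Families through a semistable point}

In this section we deform $\Phi_\pi$ over a neighbourhood of $m$ in weight space.

\subsection{Overconvergent cohomology}

Take $\cU=\cU^\Sigma\prod_{v\in\Sigma}{\rm Iw}_v$. Put $W^\Sigma=\bigotimes_{v\notin\Sigma}W_v$ and $\Lambda=\cO_L[[p^{-c}w_\sigma:\sigma\in J]][1/p]$ with $c$ large. \emph{Shrinking} means increasing $c$. For $n\in\Z^J$ consider the character
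\begin{equation}\label{eq:wt}
u\longmapsto u^n\exp\Bigl(\sum_\sigma w_\sigma\log_p\sigma(u)\Bigr)
\end{equation}
of $\prod_{v\in\Sigma}\cO_v^\times$. If $n'\in\Z^J$ and $n'-n$ is sufficiently divisible, it specializes to $u^{n'}$ at $w=n'-n$. We call such a point the weight $n'$.

For a coefficient ring $A$ over $\Lambda$, let $\cA_{n,A}=A\langle x_\sigma:\sigma\in J\rangle\otimes W^\Sigma$. We view its elements as functions on $\prod_\Sigma\cO_v$ through $x_\sigma=\sigma(x)$, extended by zero to $\prod_\Sigma\mathbf P^1(F_v)$. The principal series formula for the character \eqref{eq:wt} gives an action of $\cU$. The continuous $A$-dual $\cD_{n,A}$ has a stable profinite lattice, so it defines a sheaf on $Y_\cU$, as in \cite{AIS}. When $A=L$ we mean the point $w=0$.

A class $c\in H^1(Y_\cU,\cD_{n,A}\otimes V')$ pulls back to a $\cU$-equivariant map $\Phi_c:\cA_{n,A}\to\cH(V')$. The Hecke operator ${\rm U}_v$ is normalized by
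\begin{equation}\label{eq:U}
\Phi_{{\rm U}_vc}(f)=\sum_ag_a^{-1}\Phi_c(f_a).
\end{equation}
If $n\geq0$, the polynomials of degree at most $2n_\sigma$ in each $x_\sigma$ form an algebraic subrepresentation $W_n\subset\cA_{n,L}$, and $W_m=W$. On the cohomology of $W_n^\vee$ we have ${\rm U}_v=\varpi_v^n\sum_ag_a^{-1}$.

Let $\mathbb T$ be the polynomial algebra over $L$ in the good ${\rm T}_\fl$, the ${\rm U}_v$ for $v\in\Sigma$, and possibly one more Hecke operator ${\rm H}$ away from $\Sigma$ commuting with them. Given characters $\delta'_v$ of $F_v^\times$ equal to $x^n$ on the units, let $\fn(\delta')\subset\mathbb T$ be the maximal ideal defined by
\[
{\rm T}_\fl=a_\fl,\qquad{\rm U}_v=\delta_v'(\varpi_v),\qquad{\rm H}=1.
\]
A subscript $\fn(\delta')$ denotes the generalized eigenspace.

\begin{prop}\label{prop:M}
After shrinking, $H^1(\Yb_\cU,\cD_{n,\Lambda})$ has a finite free direct summand $M$, stable under $G_F$ and $\mathbb T$, with the following properties.
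\begin{enumerate}
\item Its fibre at $w=0$ is $H^1(\Yb_\cU,\cD_{n,L})_{\fn(\delta')}$.
\item Its fibre at a weight $n'$ with all $n'_\sigma$ large is a sum of generalized $\mathbb T$-eigenspaces in the cuspidal part of $H^1(\Yb_\cU,W_{n'}^\vee)$.
\item If $M\neq0$, then $\Hom(\cR(\ve\delta'_v),D_v)\neq0$ for all $v\in\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
We use slope decompositions as in \cite[\S\S2--3]{Han}. The operator ${\rm U}=\prod_v{\rm U}_v$ lifts to a compact operator on a finite chain complex with coefficients in $\cA_n$. Choose $\nu$ larger than the slope of $\fn(\delta')$. Over a small closed polydisc, this complex has a slope $\leq\nu$ decomposition. So the slope $\leq\nu$ cohomology of $\cD_n$ is computed, after any base change, by a perfect complex on which $\mathbb T$ acts up to homotopy.

The ring of germs of analytic functions at $0$ is henselian. After shrinking, an idempotent in the Hecke algebra therefore splits off a summand whose fibre at $0$ computes the $\fn(\delta')$-part. By Lemma~\ref{lem:eis} this fibre has cohomology only in degree one. After shrinking again, the summand is a free module $M$ in degree one. It is cut out by Hecke operators, so it is stable under $G_F$. This proves (1).

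On $\cA_{n',L}/W_{n'}$, the substitutions $f\mapsto f((\varpi_vx_v+a_v)_v)$ have norm at most $\max_{v,\sigma}|\sigma(\varpi_v)|^{2n'_\sigma+1}$. For large $n'$ this quotient has no cohomology of slope $\leq\nu$, so $M_{n'}$ is classical. Eisenstein classes can occur only if $B=M_2(\Q)$. In that case take a prime $l$ congruent to $1$ modulo the level. The Eisenstein eigenvalue $l^{n'+1}+l^{-n'}$ of ${\rm T}_l$ is close to $l^{n+1}+l^{-n}\neq a_l$, and shrinking excludes it. This proves (2).

The weights in (2) are Zariski dense. At each of them, the trace of geometric Frobenius at $\fl$ is half the trace of ${\rm T}_\fl$. The same then holds at $0$, so all Jordan--H\"older factors of the fibre of $M(1)$ at $0$ are $V^\vee(1)\simeq V$.

Extend \eqref{eq:wt} to $F_v^\times$ by $\varpi_v\mapsto{\rm U}_v$, obtaining an operator-valued character $\psi$. Over a closed polydisc, consider the twist of $\Drig(M(1))$ by $(\ve\psi)^{-1}$. By (F3) its fibres have nonzero $H^0$ at the weights in (2). By (F2) this is a Zariski closed condition, so it holds at $0$. The fibre at $0$ is a successive extension of copies of $D_v((\ve\delta_v')^{-1})$, and (3) follows.
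\end{proof}

\begin{prop}\label{prop:control}
Restriction to $W\subset\cA_{m,L}$ gives an isomorphism
\[
H^1(\Yb_\cU,\cD_{m,L})_{\fn(\delta)}\simeq H^1(\Yb_\cU,W^\vee)_{\fn(\delta)}.
\]
This holds for every $\cU^\Sigma$, and also with $\Sigma$ replaced by any subset.
\end{prop}

\begin{proof}
For $C\subset J$, let $Q_C$ be the quotient of $\cA_{m,L}$ by the closed span of the monomials having degree at most $2m_\sigma$ in $x_\sigma$ for some $\sigma\in C$. The complex
\[
0\to W\to\cA_{m,L}\to\bigoplus_{\#C=1}Q_C\to\cdots\to Q_J\to0
\]
is equivariant, and it is split exact as a complex of Banach spaces, as one checks on each monomial. So it suffices to show that $H^*(\Yb_\cU,Q_C^\vee)_{\fn(\delta)}=0$ for $C\neq\emptyset$.

Put $\delta'=\delta\prod_{\sigma\in C}\sigma^{-2m_\sigma-1}$, and let $n$ be its weight. By Bol's identity,
\[
\Theta=\prod_{\sigma\in C}(\partial/\partial x_\sigma)^{2m_\sigma+1}:Q_C\longrightarrow\cA_{n,L}
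\]
is an injective $\cU$-map. It satisfies $\Theta(f_a)=\prod_{\sigma\in C\cap J_v}\sigma(\varpi_v)^{2m_\sigma+1}(\Theta f)_a$. The substitutions defining ${\rm U}$ increase every radius of convergence, so on $\cA_{n,L}$ they factor continuously through $\Theta$. Hence $\Theta$ is an isomorphism on finite slope cohomology, and it identifies our group with $H^*(\Yb_\cU,\cD_{n,L})_{\fn(\delta')}$.

If this group were nonzero, Lemma~\ref{lem:eis} and Proposition~\ref{prop:M} would give nonzero maps $\cR(\ve\delta_v')\to D_v$ for all $v\in\Sigma$. Choose $v$ with $C\cap J_v\neq\emptyset$. By (F1), there is no nonzero map from $\cR(\ve\delta'_v)$ to $\cR(\ve\delta_v)$. There is none to $\cR(\delta_v^{-1})$ either, because $\mu_v(\varpi_v)^2\neq{\rm N}v$. This contradicts \eqref{eq:tri}.
\end{proof}

\subsection{The family and its triangulation}

Fix any nonzero vector $\phi^\Sigma$ in the part of $\pi$ away from $\Sigma$, and a level $\cU^\Sigma$ fixing it. Let $\phi_v\in\pi_v$ be the image of $\phi_{\mu_v}$, and put $\phi=\phi^\Sigma\otimes\bigotimes_{v\in\Sigma}\phi_v$. For $v\in S$ the vector $\phi_v$ is a newvector. By Burnside's theorem we can choose ${\rm H}$ to act on $(\pi^\Sigma)^{\cU^\Sigma}$ as a projector onto $L\phi^\Sigma$.

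\begin{thm}\label{thm:family}
After shrinking, there are deformations $\bV$ of $V$ and $\bd_v$ of $\delta_v$ over $\Lambda$, with $\bd_v$ given on units by \eqref{eq:wt} for $n=m$, and a $\mathbb T$-eigenclass $\mathbf c\in H^1(Y_\cU,\cD_{m,\Lambda}\otimes\bV)$, such that:
\begin{enumerate}
\item ${\rm U}_v\mathbf c=\bd_v(\varpi_v)\mathbf c$, and at $w=0$ the restriction of $\mathbf c$ to $W$ is $c_\phi$.
\item Over a closed polydisc there is a complex $\cR(\ve\bd_v)\to\Drig(\bV|_{G_{F_v}})\to\cR(\bd_v^{-1})$ lifting \eqref{eq:tri}. It is short exact modulo every power of $(w)$.
\item Write $\bd_v\equiv\delta_v(1+\theta_v)$ modulo $(w)^2$, with $\theta_v:F_v^\times\to(w)/(w)^2$ a homomorphism. If $v\in S$, then $\theta_v(q_v)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $M$ as in Proposition~\ref{prop:M} for $\delta'=\delta$. The eigenvalue $\mu_v(\varpi_v)$ on $\pi_v^{{\rm Iw}_v}$ is simple by Assumptions~\ref{ass}(1). So by Proposition~\ref{prop:control} the fibre of $M$ at $0$ is $V^\vee\otimes\phi$. This is absolutely irreducible, so by Nakayama's lemma the commutant of $G_F$ in ${\rm End}(M)$ is $\Lambda$. Thus $\mathbb T$ acts by scalars, and we define $\bd_v(\varpi_v)$ to be the eigenvalue of ${\rm U}_v$. Put $\bV=M^\vee$, and let $\mathbf c$ be the lift of the identity element of $M\otimes\bV$ given by Lemma~\ref{lem:eis}. This proves (1).

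By Proposition~\ref{prop:M}(2) and density, $\det\bV=\ve$. Consider the complex of (F2) for $\Drig(\bV)((\ve\bd_v)^{-1})$. At $0$ its $H^0$ is a line, by (F1) and \eqref{eq:tri}. A minimal model near $0$ therefore has rank one in degree zero. Its first differential vanishes at a dense set of weights by (F3), so it is zero. Hence the first map of \eqref{eq:tri} lifts. We lift the second map by duality. Exactness over Artinian quotients follows from exactness at $0$. This proves (2).

Part (3) is the formula of Greenberg--Stevens and Colmez \cite{GS,Col}, and we recall its proof. Modulo $(w)^2$, twist the sequence in (2) by $\bd_vx^{-m}$, and then pull back and push out as in \S\ref{ss:tate}. The result is a lift of $q_v$ to the cohomology of the character $\ve(1+2\theta_v)$. The obstruction to such a lift is $2\theta_v\cup q_v=\pm2\theta_v(q_v)$, which must therefore vanish.
\end{proof}

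\subsection{Extension to the principal series}

Let $G_\Sigma=\prod_{v\in\Sigma}G(F_v)$. Let $I_A$ be the span of the $G_\Sigma$-translates of $\cA_{m,A}$, for the action defined by the characters $\bd_v$. It contains $W^\Sigma\otimes\bigotimes_vI(\bd_v)$.

\begin{prop}\label{prop:Phi}
The map $\Phi_{\mathbf c}$ extends uniquely to a $G_\Sigma\times\cU^\Sigma$-equivariant map $\Phi:I_A\to\cH(\bV\otimes A)$, functorially in $A$. For $A=L$, its restriction to $W\otimes\bigotimes_vI^\infty(\mu_v)$ is induced by $\Phi_\pi(-\otimes\phi^\Sigma)$.
\end{prop}

\begin{proof}
Call a $G(F_v)$-translate of $\cO_v$ a disc. Given $f\in I_A$, partition each $\mathbf P^1(F_v)$ into small discs. For each product $D$ of these discs there is $g_D\in G_\Sigma$ such that $g_D1_D$ has support $\prod\cO_v$, and $g_D(f1_D)\in\cA_{m,A}$. Put
\[
\Phi(f)=\sum_Dg_D^{-1}\Phi_{\mathbf c}\bigl(g_D(f1_D)\bigr).
\]
Iwahori equivariance shows that this does not depend on the $g_D$. By \eqref{eq:sub}, \eqref{eq:U} and Theorem~\ref{thm:family}(1), it does not change when a disc is divided into its ${\rm N}v$ maximal subdiscs. Any two partitions have a common refinement obtained by such steps. So $\Phi$ is well defined and equivariant. The last assertion holds on $W\otimes\bigotimes_v\phi_{\mu_v}$ by Theorem~\ref{thm:family}(1), and this subspace generates.
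\end{proof}

The next lemma says that the family stays Steinberg at $v$ as long as the weights at $v$ do not move.

\begin{lem}\label{lem:rigid}
Let $v\in S$. Let $A$ be a finite-dimensional local $\Lambda$-algebra with residue field $L$, in which all $w_\sigma$ are nilpotent and $w_\sigma=0$ for $\sigma\in J_v$. Then $\bd_v=\delta_v$ over $A$, and $\Phi$ kills every pure tensor whose factor at $v$ lies in $W_v\subset I(\delta_v)$.
\end{lem}

\begin{proof}
Over $A$ we have $\bd_v=\mu x^m$ with $\mu$ unramified. Put $b=\mu(\varpi_v)$. Restrict $\mathbf c$ to the functions of degree at most $2m_\sigma$ in $x_\sigma$ for all $\sigma\in J_v$. We get a class $c'$ with coefficients in $\cD'_A\otimes\bV$, where $\cD'_A$ is the distribution module for $\Sigma\smallsetminus\{v\}$.

Let $\cU'$ be $\cU$ with ${\rm Iw}_v$ replaced by ${\rm PGL}_2(\cO_v)$. Since $\pi_v$ has no spherical vector, Proposition~\ref{prop:control} for $\Sigma\smallsetminus\{v\}$ shows that our generalized eigenspace in $H^1(\Yb_{\cU'},\cD_L')$ is zero. The same holds for $\cD'_A$ by induction on the length. By Lemma~\ref{lem:eis}, the trace of $c'$ to level $\cU'$ is zero.

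Pulled back to level $\cU$, this trace is $(1+\omega\sum_ag_a^{-1})c'=c'+b\,\omega c'$, where $\omega$ is the Atkin--Lehner involution at $v$. Hence $(b^2-1)c'=0$. The annihilator of $c'$ in $A$ is zero. Otherwise it would contain a nonzero element $b'$ of the socle. But $b'c'$ is the image of the nonzero reduction of $c'$ under the map induced by $L\simeq b'A\subset A$, and the kernel of that map is killed by $\Delta$. Thus $b^2=1$, and so $b=\mu_v(\varpi_v)$.

Finally, the translates of $\phi_{\mu_v}$ by ${\rm PGL}_2(\cO_v)/{\rm Iw}_v$ add up to the constant function $1$. So the vanishing of the trace says that $\Phi(f_v\otimes f')=0$ for $f_v\in W_v$ and $f'$ in the function module for $\Sigma\smallsetminus\{v\}$. Translating $f'$ gives the claim.
\end{proof}

\section{Main result}

\subsection{Heegner classes in families}\label{ss:big}

Let $T_v^\circ$ be the maximal compact subgroup of $T(F_v)$. The map $\prod_vT_v^\circ\to\cG$ has finite kernel and cokernel. So for $v\in\Sigma$ and $\sigma\in J_v$ there is a unique continuous homomorphism $\lambda_\sigma:\cG\to L$ equal to $\log_p\sigma(t/\overline t)$ on $T_v^\circ$ and to zero on the other $T_{v'}^\circ$. Put
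\[
R=\cO_L[[p^{-c}w_\sigma,p^{-c}s_\sigma:\sigma\in J]][1/p],\qquad\bch=\chi\exp\Bigl(\sum_\sigma s_\sigma\lambda_\sigma\Bigr),\qquad\VV=\bV\otimes_\Lambda R(\bch^{-1}),
\]
and $\fm=(w,s)$. Since $H^0(K^{\rm rc},V)=0$, there are $\gamma_1,\dots,\gamma_d\in G_{K^{\rm rc}}$ such that, after shrinking,
\begin{equation}\label{eq:split}
\VV\longrightarrow\VV^d,\qquad y\longmapsto((\gamma_i-1)y)_i
\end{equation}
is split injective. Inflation--restriction then gives $H^1(K,\VV\otimes A)=H^1(K^{\rm rc},\VV\otimes A)^\cG$ for $A=R$ and for its finite-dimensional quotients.

Also, $H^1(K,\VV\otimes-)$ is left exact on modules of finite length. We say that a class $\mathbf y$ \emph{vanishes to order at least $i$} if its image in $H^1(K,\VV/\fm^i)$ is zero. Its image modulo $\fm^{i+1}$ then comes from a unique element
\[
\mathbf y^{[i]}\in H^1(K,V\otimes\chi^{-1})\otimes\fm^i/\fm^{i+1}.
\]
This is the meaning of the derivatives and congruences in the Introduction.

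Suppose that $f\in I_A$ satisfies $tf=\bch(t)f$ for $t$ in an open subgroup of $T(\mathbb A)$. Define
\[
\cP(f)=\int_\cG\bch(t)^{-1}\Phi(f)(Pt)\,dt.
\]
The integrand is locally constant, so this is a finite sum. By \eqref{eq:rec}, $\cP(f)$ lies in $H^1(K,\VV\otimes A)$, and
\begin{equation}\label{eq:equiv}
\cP(tf)=\bch(t)\cP(f)\qquad(t\in T(F_v),\ v\in\Sigma).
\end{equation}

For $v\in\Sigma$, choose $\xi_v\in F_v^2\smallsetminus0$ which is not an eigenvector of $K_v$, with $\xi_v=(1,1)$ if $v\in S$. The orbit of the line through $\xi_v$ under $T_v^\circ$ is free, compact and open in $\mathbf P^1(F_v)$. Let $f_v^0\in I(\bd_v)$ be the function supported on this orbit with $f_v^0(\xi_v)=1$ and $tf_v^0=\bch(t)f_v^0$ for $t\in T_v^\circ$. For $v\in S$ this reads
\[
f_v^0(x)=\bd_v(x)\bch_v(x)1_{\cO_v^\times}(x).
\]

\begin{defn}
The \emph{big Heegner class} is $\bz=\cP\bigl(e^\Sigma\otimes\bigotimes_{v\in\Sigma}f_v^0\bigr)\in H^1(K,\VV)$, where $e^\Sigma=\otimes_{v\notin\Sigma}e_v$.
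\end{defn}

\begin{rem}\label{rem:interp}
Consider a point $(w,s)=(n'-m,j)$, where $n'$ is a weight as in Proposition~\ref{prop:M}(2), and $j\in\Z^J$ is sufficiently divisible with $|j_\sigma|\leq n'_\sigma$. There $f_v^0$ is a locally constant function times the $T$-eigenvector of weight $j$ in the algebraic representation. As in Proposition~\ref{prop:Phi}, $\bz$ specializes to the generalized Heegner class obtained from \S\ref{ss:heeg} by using that eigenvector in place of $e$.

On $w=0$ the definition makes sense for any locally analytic family of characters, with no shrinking. Its values at characters of finite order are the Heegner classes of $\pi$ with conductor varying at $\Sigma$, formed with the same map $\Phi_\pi$.
\end{rem}

For $v\in\Sigma\smallsetminus S$, the reduction of $f_v^0$ modulo $\fm$ is $e_v$ times an element of $I^\infty(\mu_v)$. Let $\phi_v'$ be the image of that element in $\pi_v$. The classical class in Theorem B is
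\begin{equation}\label{eq:kappa}
\kappa=\kappa\Bigl(\phi^\Sigma\otimes\bigotimes_{v\in\Sigma\smallsetminus S}\phi_v'\otimes\bigotimes_{v\in S}\phi_v\Bigr).
\end{equation}
It is formed with newvectors at $S$, and it equals $\kappa(\phi)$ when $\Sigma=S$.

\subsection{Improved classes}

For $v\in S$, let $\ell_v:F_v^\times\to\fm/\fm^2$ be the restriction of $\sum_\sigma s_\sigma\lambda_\sigma$ to $T(F_v)$.

\begin{lem}\label{lem:L}
We have $\ell_v(q_v)=\sL_v$. If $\#\Sigma\geq2$, then $\sL_v\neq0$. If $\Sigma=\{v\}$, then for a given Hilbert newform $\sL_v$ vanishes for at most one $K$.
\end{lem}

\begin{proof}
The homomorphism $\lambda_\sigma$ kills the generator $a$ of $\pp_v^h$, which is a unit away from $\pp_v$. So on $T(F_v)$ it equals $\log_p\circ\,\sigma-h^{-1}\log_p\sigma(\beta_v)\ord_v$ if $\sigma\in J_v$, and $-h^{-1}\log_p\sigma(\beta_v)\ord_v$ otherwise. Evaluating at $q_v$ gives \eqref{eq:Lv}. For $\sigma\notin J_v$, the unit $\sigma(\beta_v)$ is not a root of unity, so its logarithm is nonzero.

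If $\Sigma=\{v\}$, then $\sL_v=0$ means that $hq_v=\beta_v$ in $F_v^\times\widehat\otimes L$. Suppose this holds for two distinct fields $K,K'$. Then a positive power of $\beta_v$ equals a power of $\beta_v'$ in $F_v$, so it lies in $K\cap K'=F$. It has relative norm one, so it is $\pm1$. This contradicts $\ord_v\beta_v=h$.
\end{proof}

Fix $n>2r$ and put $A=R/\fm^n$. For $v\in S$ define
\[
I_v^\pm=(w_\sigma\pm s_\sigma:\sigma\in J_v)\subset A,\qquad b_v=\bd_v(\varpi_v)\varpi_v^{-m},\qquad E_v^\pm=1-b_v^{\mp1}\bch_v(\varpi_v)^{-1},
\]
and put $I_v^0=0$. Modulo $I_v^\pm$, the character $\bd_v\bch_v^{\pm1}$ equals $x^m$ on $\cO_v^\times$. Consider the elements
\[
f_v^+(x,y)=(x/y)^m\bd_v(y)^2\,1_{x/y\in\cO_v},\qquad f_v^-(x,y)=-(y/x)^m\bd_v(x)^2\,1_{x/y\notin\cO_v}
\]
of $I(\bd_v)$. They are analytic at $0$ and $\infty$ because $m\geq0$.

Modulo $I_v^\pm$ we have $uf_v^\pm=\bch_v(u)f_v^\pm$ for $u\in\cO_v^\times$. So for $\tau\in\{0,+,-\}^S$ and $I^\tau=\sum_vI_v^{\tau_v}$ we can define the \emph{improved class}
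\[
\bz^\tau=\cP\Bigl(e^\Sigma\otimes\bigotimes_{v\in\Sigma\smallsetminus S}f_v^0\otimes\bigotimes_{v\in S}f_v^{\tau_v}\Bigr)\in H^1(K,\VV\otimes A/I^\tau).
\]
Thus $\bz^{(0,\dots,0)}$ is the image of $\bz$.

\begin{prop}\label{prop:improved}
The class $\bz^{(+,\dots,+)}$ reduces to $\kappa$ modulo $\fm$. There are elements $E_v\in A$ with $E_v\equiv\sL_v\pmod{\fm^2}$ and the following property. If $\tau_v=0$, and $\tau^\pm$ is obtained by changing $\tau_v$ to $\pm$, then
\begin{equation}\label{eq:rel}
\bz^\tau\equiv E_v\,\bz^{\tau^\pm}\pmod{I^{\tau^\pm}},\qquad\qquad\bz^{\tau^+}\equiv\bz^{\tau^-}\pmod{I^{\tau^+}+I^{\tau^-}}.
\end{equation}
\end{prop}

\begin{proof}
Modulo $\fm$ we have $f_v^+=e_v\phi_{\mu_v}$, so the first assertion follows from Proposition~\ref{prop:Phi}.

Let $t=\varpi_v^{-1}\in T(F_v)$. The function $b_v^{-1}tf_v^+$ is given by the same formula as $f_v^+$, with support $\varpi_v\cO_v$. The function $b_vtf_v^-$ is given by the same formula as $f_v^-$, with support the complement of $\varpi_v\cO_v$. Hence
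\[
f_v^0\equiv f_v^\pm-b_v^{\mp1}\,tf_v^\pm\pmod{I_v^\pm}.
\]
By \eqref{eq:equiv}, the first relation holds with $E_v^\pm$ in place of $E_v$.

Modulo $I_v^++I_v^-$, Lemma~\ref{lem:rigid} applies. There $f_v^+-f_v^-=(xy)^m\in W_v$, which gives the second relation. There also $b_v=\pm1$, so $E_v^+\equiv E_v^-$. We may therefore choose $E_v\in A$ congruent to $E_v^\pm$ modulo $I_v^\pm$ for both signs.

Since $\chi_v=\mu_v$ has order at most two, $E_v^\pm\equiv(\ell_v\pm\theta_v)(\varpi_v)$ modulo $\fm^2$. Modulo $I_v^\pm$ the homomorphism $\ell_v\pm\theta_v$ kills the units, so it takes the same value at $\varpi_v$ and at $q_v$. By Theorem~\ref{thm:family}(3) and Lemma~\ref{lem:L}, that value is $\sL_v$. Thus $E_v-\sL_v$ lies in $(I_v^++\fm^2)\cap(I_v^-+\fm^2)=\fm^2$.
\end{proof}

\subsection{Exceptional zero formula}

\begin{lem}\label{lem:mono}
Let $z^\tau\in A/I^\tau$ be elements satisfying the relations \eqref{eq:rel}. Then
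\[
z^{(0,\dots,0)}=\sum_{S'\subset S}c_{S'}\prod_{v\in S'}E_v,\qquad\text{with}\quad c_{S'}\in\prod_{v\in S\smallsetminus S'}I_v^+I_v^-\quad\text{and}\quad c_S\equiv z^{(+,\dots,+)}\pmod\fm.
\]
\end{lem}

\begin{proof}
Use the coordinates $w_\sigma\pm s_\sigma$. The ideals $I_v^\pm$ are generated by pairwise disjoint sets of coordinates, and $A/I^\tau$ has as a basis the monomials of degree less than $n$ outside $I^\tau$. Let ${\rm supp}\,\tau=\{v:\tau_v\neq0\}$.

Let $S'\subset S$, and suppose that $z^\tau=0$ whenever ${\rm supp}\,\tau\supsetneq S'$. For a given monomial, the $\tau$ with support $S'$ such that the monomial lies outside $I^\tau$ form a face, possibly empty, of the cube $\{\pm\}^{S'}$. By the second relation, its coefficient in $z^\tau$ is the same at adjacent vertices of this face, hence on the whole face. Define $c_{S'}\in A$ by giving each monomial this common coefficient, or zero if the face is empty. Then $c_{S'}$ lifts every $z^\tau$ with support $S'$.

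For $v\notin S'$, the first relation shows that these $z^\tau$ vanish modulo $I_v^+$ and modulo $I_v^-$. So every monomial of $c_{S'}$ lies in all these ideals, and therefore in their product. It follows that
\[
y^\tau=c_{S'}\prod_{v\in S'\smallsetminus{\rm supp}\,\tau}E_v\ \in A/I^\tau
\]
is zero unless ${\rm supp}\,\tau\subset S'$, and that the $y^\tau$ satisfy \eqref{eq:rel}. Subtracting them from the $z^\tau$ kills the entries with support $S'$ and changes only entries with support contained in $S'$.

Apply this step to all subsets $S'$ in order of decreasing size, starting with $S$. At the end all entries are zero, which is the assertion.
\end{proof}

Write $\bz_0$ for the restriction of $\bz$ to $s=0$. Together with Lemma~\ref{lem:L}, the next result is Theorem B.

\begin{thm}\label{thm:main}
The class $\bz$ vanishes to order at least $r$, and
\[
\bz^{[r]}=\kappa\otimes\prod_{v\in S}\sL_v\quad\text{in}\quad H^1(K,V\otimes\chi^{-1})\otimes\fm^r/\fm^{r+1}.
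\]
The class $\bz_0$ vanishes to order at least $2r$.
\end{thm}

\begin{proof}
Choose a retraction $\rho$ of \eqref{eq:split}. For any ideal $I\subset A$, a class in $H^1(K,\VV\otimes A/I)$ is represented by a unique cocycle $z$ with $\rho(z(\gamma_1),\dots,z(\gamma_d))=0$. This choice is $A$-linear and compatible with reduction. So the cocycles representing the $\bz^\tau$ satisfy \eqref{eq:rel}.

Evaluate them at any element of $G_K$, take any coordinate in a basis of $\VV$, and apply Lemma~\ref{lem:mono}. The term indexed by $S'$ lies in $\fm^{2r-\#S'}$, so only $S'=S$ survives modulo $\fm^{r+1}$. By Proposition~\ref{prop:improved}, that term is $\prod_v\sL_v$ times the corresponding coordinate of the cocycle of $\kappa$. This proves the formula. On $s=0$ we have $\sL_v=0$, so $E_v\in\fm^2$ there, and every term lies in $\fm^{2r}$.
\end{proof}

\subsection{The second derivative in the weight}

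Fix $v\in S$ and a prime $\qq\mid v$ of $K$. Let $\iota=\pm1$ be the sign for which $\bch^{-1}|_{G_{K_\qq}}$ corresponds to the character $\bch_v^\iota$ of $F_v^\times$. Twisting the complex of Theorem~\ref{thm:family}(2) gives
\[
\DD^+=\cR(\ve\bd_v\bch_v^\iota)\longrightarrow\DD=\Drig(\VV|_{G_{K_\qq}})\longrightarrow\DD^-=\cR(\bd_v^{-1}\bch_v^\iota).
\]
Let $D^+,D,D^-$ be the fibres at $\fm$. By (F1),
\[
H^1(D^+)=F_v^\times\widehat\otimes L,\qquad H^1(D^-)=\Hom_{\rm cts}(F_v^\times,L),\qquad H^2(D^+)=H^0(D^-)=L,
\]
and $H^0(D^+)=H^2(D^-)=0$. The boundary of $1\in H^0(D^-)$ is $q_v$. Thus $H^0(D)=0$, and $H^1(D^+)\to H^1(D)$ has kernel $Lq_v$. Let $\partial_\qq$ be $\loc_\qq$ followed by the map to $H^1(D^-)$.

\begin{thm}\label{thm:local}
Assume that $\sL_{v'}\neq0$ for all $v'\in S$.
\begin{enumerate}
\item The class $\loc_\qq\kappa$ is the image of a unique $u\in\cO_v^\times\widehat\otimes L$. Modulo $\fm^{r+2}$, the class $\loc_\qq\bz$ lifts to the cohomology of $\DD^+$. Any lift $\mathbf y$ vanishes to order at least $r$, and
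\[
\mathbf y^{[r]}=\bigl(\sL_v\cdot u-(\ell_v+\iota\theta_v)(u)\cdot q_v\bigr)\prod_{v'\in S\smallsetminus\{v\}}\sL_{v'}.
\]
\item If $r=1$, then $\partial_\qq(\bz_0^{[2]})=\pm\theta_v(u)\cdot\theta_v$. In particular, if $\loc_\qq\kappa\neq0$, then $\bz_0$ vanishes to order exactly two.
\end{enumerate}
\end{thm}

Here $\theta_v=\sum_{\sigma\in J_v}w_\sigma(\log_p\circ\,\sigma-\sL_\sigma(\pi)\ord_v)$ by Theorem~\ref{thm:family}(3). Its kernel on $F_v^\times\widehat\otimes L$ is $Lq_v$.

\begin{proof}
Near $\fm$, the cohomology of $\DD^\pm$ is computed by minimal complexes $C^\pm$ of free modules. Put $d=[F_v:\Q_p]$. Then $C^+$ has ranks $d+1,1$ in degrees $1,2$, and $C^-$ has ranks $1,d+1$ in degrees $0,1$. The linear parts of their differentials are cup products with the derivatives of the characters. Up to sign, they are
\[
y\longmapsto(\theta_v+\iota\ell_v)(y)\qquad\text{and}\qquad1\longmapsto\theta_v-\iota\ell_v.
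\]
Since $\ell_v(q_v)\neq0$, the map $\theta_v-\iota\ell_v$ is injective on $F_v^\times\widehat\otimes L$. So the $d+1\geq2$ entries of the differential of $C^-$ are part of a regular system of parameters, and $H^1(\DD^-)$ is torsion-free near $\fm$.

Consider the points of Remark~\ref{rem:interp} with $n'$ large and $|j_\sigma|\leq n_\sigma'/2$. They are Zariski dense. At such a point $\loc_\qq\bz$ is de Rham, by the description at the end of \S\ref{ss:heeg}. Indeed, the local system $W_{n'}$ is de Rham \cite{LZ}, hence so is its cohomology on an open curve \cite[Thm.~1.1]{DLLZ}, and by duality so is its cohomology with compact support.

The fibre of $\DD^-$ at such a point is $\cR(\eta x^{-n'+\iota j})$, with $\eta$ unramified and $\eta(\varpi_v)$ of large valuation. Its tangent space is zero and $\eta(\varpi_v)\neq1,({\rm N}v)^{-1}$. So its $H^1_g$ is zero, by the Bloch--Kato dimension formulas \cite{Nak}. The image of $\loc_\qq\bz$ in $H^1(\DD^-)$ thus vanishes at a dense set of points, and therefore near $\fm$. This gives the lift $\mathbf y$.

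Suppose $\mathbf y$ vanishes to order at least $i\leq r$. The cocycle condition in $C^+$ gives $(\theta_v+\iota\ell_v)(\mathbf y^{[i]})=0$. Since $(\theta_v+\iota\ell_v)(q_v)=\iota\sL_v\neq0$, an element satisfying this equation is determined by its image in $H^1(D)\otimes\fm^i/\fm^{i+1}$. By Theorem~\ref{thm:main}, this image is zero for $i<r$, and it is $\loc_\qq\kappa\otimes\prod\sL_{v'}$ for $i=r$. So $\mathbf y$ vanishes to order at least $r$, and $u$ exists. The expression in (1) satisfies the equation and has the right image. This proves (1).

For (2), work modulo $(s)+\fm^3$. Represent the cohomology of $\DD$ by a complex whose terms are those of $C^+\oplus C^-$, with $C^+$ as a subcomplex. Then $\loc_\qq\bz_0$ is represented by $(\mathbf y,0)$, where $\mathbf y\equiv-\iota\theta_v(u)q_v$ modulo $\fm^2$. The differential of the generator in degree zero has first component $q_v$ modulo $\fm$, and second component $\pm\theta_v$ modulo $\fm^2$. Add $\iota\theta_v(u)$ times this coboundary. We get a cocycle with coefficients in $\fm^2$ whose second component is $\pm\theta_v(u)\theta_v$. Finally, $\theta_v(u)\neq0$ if $u\neq0$.
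\end{proof}

\subsection{Elliptic modular forms}\label{ss:Q}

\begin{proof}[Proof of Theorem A]
Take $F=\Q$, $B=M_2(\Q)$, $S=\Sigma=\{p\}$, $m=k/2-1$ and $\mu_p=\chi=1$. Assumptions~\ref{ass} hold by Lemma~\ref{lem:nc}. Let $\phi^\Sigma$ be the newvector for an Eichler order of level $N$ containing $\cO_K$, and let $\cG$ have volume $\#{\rm Pic}(\cO_K)$. Then $\kappa=\kappa_f$ and $\sL_p=\sL_\pp(f,K)\,s$. Now apply Theorem~\ref{thm:main}, Lemma~\ref{lem:L} and Theorem~\ref{thm:local}(2).
\end{proof}

Suppose $k=2$. Then $\Phi(1_{1+p^n\Z_p})(P)$ is the Kummer image of a Heegner point $y_n$ of conductor $p^n$. Since $a_p(f)$ is a unit, $c_\phi$ lifts to an eigenclass with coefficients in bounded measures on $\Z_p$. By Proposition~\ref{prop:control}, this lift is the fibre of $\mathbf c$ at $w=0$. So $\Phi(f_p^0)$ is the limit of its Riemann sums, and $\bz(0,s)$ is $\frac12\#\cO_K^\times$ times the image of the norm-compatible system $(y_n)$. Up to normalization, that system is the specialization of Howard's class at $f$. Localizing the first formula of Theorem A at $\pp$ therefore recovers the main theorem of \cite{Cas}, with the normalizations made explicit.

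If $f$ comes from an elliptic curve $E$, then $\sL_\pp(f,K)\neq0$ for every $K$, because the Tate parameter is transcendental \cite{BDGP}. If moreover $L'(E/K,1)\neq0$, the Heegner point has infinite order by the Gross--Zagier formula, so $\loc_\pp\kappa_f\neq0$. In that case $\bz$ has a simple zero in the anticyclotomic direction and a double zero in the weight direction.

\begin{rem}
We have shown that the bound $2r$ is attained only for $r=1$. We also do not treat exceptional primes that are inert or ramified in $K$. At such a prime the torus has no fixed point on $\mathbf P^1(F_v)$, and the improved classes used here do not exist.
\end{rem}

\end{document}
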